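# Sharp Bounds for Positional Injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondeau-Patissier and Clairambault proved that total finite innocent strategies are determined by their positions. The position they use has a size that is a tower of exponentials in the depth of the strategy.

We determine how large a position must be to tell two strategies apart. A strategy of depth $d$ is separated from any other innocent strategy by a position of size at most $(3d)^d$, with no assumption of totality or finiteness. This is optimal up to a simply exponential factor: some pairs of strategies of depth $d$ agree on all positions of size less than $(d/6)^d$. For total finite strategies the optimal bound is $d^{\Theta(d)}$. For strategies with $n$ P-views it lies between $2^{\Omega(n)}$ and $2^{O(n\log\log n)}$, and Opponent never needs to play more than $3+\log_2 n$ copies of a move under one justifier.

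## 1 Introduction

In the game semantics of Hyland and Ong [7], a pure program denotes an *innocent strategy*, a set of plays with pointers. Forgetting the order of the moves in a play leaves a tree, its *position*. Positions are the thick subtrees of Boudes [4]. On simple types they are the points of the relational model in which the ground type is a singleton.

*Positional injectivity* is the statement that a strategy can be recovered from its positions. In asynchronous games it follows from the positionality theorem of Melliès [9]. Tsukada and Ong [10] obtain an injective collapse by labelling moves with infinitely many atoms. Without labels the problem is harder, since order can only be observed through the duplications performed by Opponent. Blondeau-Patissier and Clairambault [3] solved it for total finite strategies, drawing on de Carvalho's work on proof nets [5]. They showed that injectivity fails for infinite partial strategies. For finite partial ones, they recovered the P-views of maximal length from a position of factorial size, and left the rest open.

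Their main theorem rests on *characteristic expansions*, in which the numbers of copies chosen by Opponent are pairwise distinct powers of two. If a node of the strategy is copied $N$ times, each of its children is then copied at least $2^N$ times. The resulting position has non-elementary size.

This paper gives a quantitative form of positional injectivity and shows that it is sharp. For strategies of depth $d$, the optimal size of a separating position is $d!\cdot 2^{\pm O(d)}$. The upper bound constrains only one of the two strategies, and includes the case left open in [3].

Our method is to assign weights to positions, and to choose the weights so that the heaviest positions of the two strategies differ. The maximal weight is computed by a convex piecewise linear recursion, which we adjust at most about once per level. Reading the relational model in a tropical semiring is a known idea [8, 2]; here it serves to find small separating positions. The lower bounds come from exchange arguments on trees. One of them is inspired by Adjan's identity and its tropical interpretation [1, 6].

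Section 2 fixes the setting and states the results. Section 3 presents strategies and positions through trees. Section 4 proves the upper bounds and Section 5 the lower bounds. Section 6 lists what remains open. Two proofs are given in the appendices.

## 2 Innocent Strategies and Positions

### 2.1 Plays and Strategies

We follow the conventions of [3]. An **arena** is a forest of moves, alternately owned by Opponent and Player. Its roots, the **initial** moves, belong to Opponent. A **play** is an alternating sequence of moves in which every non-initial move points to an earlier occurrence of its parent. The **P-view** of a play is defined by three clauses:

- $\ulcorner sa\urcorner=a$ if $a$ is initial;
- $\ulcorner sab\urcorner=\ulcorner sa\urcorner b$ if $b$ is a Player move;
- $\ulcorner sbta\urcorner=\ulcorner sb\urcorner a$ if $a$ is an Opponent move pointing to $b$.

A **strategy** is a non-empty deterministic set of even-length plays, closed under even-length prefixes. It is **innocent** if Player always points inside the current P-view, and if $sab,t\in\sigma$ and $\ulcorner sa\urcorner=\ulcorner ta\urcorner$ imply $tab\in\sigma$, with the corresponding pointer. It is **total** if Player answers every Opponent move.

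We use one standard fact [7]: taking P-views is a bijection between innocent strategies and non-empty deterministic sets of even-length P-views closed under even-length prefixes. From now on all strategies are innocent.

The **nodes** of $\sigma$ are its non-empty P-views of even length. The **size** of $\sigma$ is its number of nodes, and $\sigma$ is **finite** if this number is. The **depth** of $\sigma$ is the supremum of the number of Player moves in a node. For a simply-typed $\lambda$-term, these are the number of variable occurrences and the depth of its Böhm tree.

### 2.2 Positions

The pointers of a play with exactly one initial move form a tree labelled by moves. Its isomorphism class is the **position** of the play, and its vertices are called **events**. We write $\mathrm{Pos}(\sigma)$ for the set of positions of such plays of $\sigma$. Distinct initial moves contribute independently to $\mathrm{Pos}(\sigma)$, so we assume that arenas have a single initial move.

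**Definition 1.** The **size** of a position is its number of Player events. Its **multiplicity** is the largest number of equally labelled children of a Player event. A position **separates** $\sigma$ and $\tau$ if it lies in exactly one of $\mathrm{Pos}(\sigma)$ and $\mathrm{Pos}(\tau)$.

### 2.3 Main results

The main theorem of [3] says that distinct total finite strategies are separated by some position. We prove the following.

**Theorem 2.** *Let $\sigma\neq\tau$ be innocent strategies on the same arena, with $\sigma$ of depth at most $d$, where $d\ge1$.*

1. *They are separated by a position of size at most $(3d)^d$.*
2. *If moreover $\sigma$ has size at most $n$, where $n\geq 1$, they are separated by a position of multiplicity at most $3+\log_2 n$ and size at most $n(3+\log_2 n)^d$.*

Let $S(d)$ be the least $N$ such that any two distinct strategies of depth at most $d$, on any arena, are separated by a position of size at most $N$. Define $S_{\rm tot}(d)$ likewise for total finite strategies.

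**Theorem 3.** *For all sufficiently large $d$,*
$$(d/6)^d\le S(d)\le(3d)^d\qquad\text{and}\qquad d^{(1/8-o(1))d}\le S_{\rm tot}(d)\le(3d)^d .$$
*Both lower bounds are attained by finite strategies on arenas of simple types.*

As depth is at most size, Theorem 2(2) gives the bound $2^{O(n\log\log n)}$ for strategies of size $n$. Only the factor $\log\log n$ could be removed.

**Theorem 4.** *For each $L\geq 1$ there are distinct strategies of size $O(L)$ on the arena of $(o\to o\to o)\to o$ that no position of size less than $2^L$ separates.*

## 3 Tree Presentation

### 3.1 From Strategies to Trees

Ordered by prefix, the nodes of a strategy form a tree, possibly empty. The **label** of a node is its last move. The **directions** of a Player move $p$ are its children in the arena, and form a set $D_p$. By determinism, a node labelled $p$ has at most one child in each direction $i\in D_p$. This tree, with its labels and directions, is the **shape** of the strategy.

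The shape omits Player's pointers. Suppose the last move of a node $v$ does not point to the initial move. Then it points to an Opponent move that immediately follows the last move of a strict ancestor of $v$. We call that ancestor the **binder** of $v$. The shape and the binders together determine the strategy.

### 3.2 Expansions and Bricks

**Definition 5.** An **expansion** of $\sigma$ is a finite non-empty rooted tree $E$ with a map $h$ to the nodes of $\sigma$, sending the root to the root and children to children.

Nodes of $E$ inherit labels and directions through $h$. The binder of $e$ is the ancestor of $e$ lying over the binder of $h(e)$, if there is one. Observe that the set of expansions depends only on the shape.

The **position of $E$** has two events $e^-,e^+$ for each node $e$, labelled by the last two moves of $h(e)$. If $e$ is a child of $c$, then the parent of $e^-$ is $c^+$. The parent of $e^+$ is $c^-$, where $c$ is the node on the branch from the root to $e$ such that the last move of $h(e)$ points to the last Opponent move of $h(c)$.

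These are the $+$-covered expansions of [3], with each Opponent move merged with its response. The next lemma is proved there for total finite strategies. Appendix A gives the general proof.

**Lemma 6.** $\mathrm{Pos}(\sigma)$ *is the set of positions of expansions of $\sigma$.*

Borrowing a word from [3], the **brick** of a node $e$ of $E$ is the pair $(p,b)$, where $p$ is its label and $b_i$ is its number of children in direction $i$. This is the information carried by $e^+$ and its children. Also, if $e$ has a binder $c$, then $c^+$ is the grandparent of $e^+$. This gives:

**Fact 7.** *The position of $E$ determines its multiset of bricks. For each brick $b^*$, it also determines the number of nodes whose binder has brick $b^*$.*

## 4 Small Separating Positions

Until Section 4.5 the arena and all shapes are finite. Fix distinct positive integers $c_p$, one for each Player move $p$. For a vector $x$ and a set $I$ of coordinates, write $x[I]=\sum_{i\in I}x_i$.

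### 4.1 Valuations and Canonical Expansions

**Definition 8.** A **hinge** is a triple $(p,I,\theta)$, where $I\subseteq D_p$ has one or two elements and $\theta\in\mathbb R$. A **valuation** is a finite set $H$ of hinges whose thresholds $\theta$, together with $1$, are linearly independent over $\mathbb Q$.

A valuation defines convex functions on $\mathbb R^{D_p}$:
$$f_p(x)=c_p+x[D_p]+\sum_{(p,I,\theta)\in H}\max(0,\;x[I]-\theta).$$
The **value** of a node $v$ labelled $p$ is $V(v)=f_p(x(v))$. Here $x(v)_i$ is the value of the child of $v$ in direction $i$, or $0$ if there is none. The value of a shape is that of its root, and the empty shape has value $0$. Each $f_p$ is strictly increasing in each coordinate, and
$$V(v)\ge 1+x(v)[D_p].\tag{1}$$

A hinge $(p,I,\theta)$ is **active** at a node $v$ labelled $p$ if $x(v)[I]>\theta$. By induction, each value is an integer minus a combination of thresholds with non-negative integer coefficients. Hence $x(v)[I]\ne\theta$ for every hinge, and $f_p$ is differentiable at $x(v)$. Its gradient $k(v)$ has coordinates
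$$k_i(v)=1+\#\{(p,I,\theta)\text{ active at }v : i\in I\}.$$

The **canonical expansion** of a non-empty shape is the one in which every copy of $v$ has $k_i(v)$ children in direction $i$, for each direction $i$ in which $v$ has a child. All copies of $v$ then have the same brick, written $\mathrm{br}(v)$.

Give each brick the weight
$$w(p,b)=\inf_{x\ge0}\big(f_p(x)-\langle b,x\rangle\big)\in\mathbb R\cup\{-\infty\}.$$
The **score** of an expansion is the sum of the weights of its bricks. By Fact 7 it depends only on the position.

**Lemma 9.** *Every expansion of a shape $U$ has score at most $V(U)$, with equality exactly for the canonical expansion.*

*Proof.* Let $e$ lie over $v$ and have brick $(p,b)$. Then
$$w(p,b)\le f_p(x(v))-\langle b,x(v)\rangle=V(h(e))-\sum_{e'\text{ child of }e}V(h(e')).$$
Summing over $e$ gives the inequality.

Equality holds at $e$ iff $x(v)$ minimizes $f_p-\langle b,\cdot\rangle$ on the non-negative orthant. By convexity and differentiability, this means that $b_i=k_i(v)$ when $x(v)_i>0$, and $b_i\le k_i(v)$ when $x(v)_i=0$. In the second case $v$ has no child in direction $i$, so $b_i=0$ and the condition is automatic. $\square$

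### 4.2 Adding a Hinge

We build valuations from the leaves upwards. The next lemma lets us act on a node without disturbing anything below it.

**Lemma 10.** *Let $v,v'$ be nodes, possibly equal and possibly in different shapes, not both leaves. Let $M$ be the largest value of a child of $v$ or $v'$. Assume it is attained by the child of $v$ in direction $j$, and let $p$ be the label of $v$.*

*Add to the valuation a hinge $(p,I,\theta)$ with $j\in I$ and $M-1<\theta<M$. Then this hinge is active at $v$. It is inactive at all strict descendants of $v$ and $v'$, whose values and gradients are unchanged.*

*Proof.* A strict descendant $t$ has $V(t)\le M$. By (1), the coordinates of $x(t)$ sum to at most $M-1<\theta$. By induction from the leaves, the new hinge is inactive at $t$ and changes nothing there. Finally $x(v)[I]\ge M>\theta$. $\square$

We can always choose $\theta$ so as to preserve linear independence. Since $x(v)$ is unchanged, the effect on $k(v)$ is to add $1$ to the coordinates in $I$.

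**Lemma 11.** *Let $v$ be a node. Let $c$ be a real number, and let $\delta_i$ be a real number for each direction $i$ in which $v$ has a child. Assume these numbers are not all zero. By adding at most one hinge as in Lemma 10, we can ensure*
$$c+\sum_i k_i(v)\,\delta_i\ne0 .$$
*No hinge is needed if only one of the numbers is non-zero.*

*Proof.* If the sum vanishes, at least two of the numbers are non-zero, so some $\delta_i\neq0$. Apply Lemma 10 with $v'=v$. Take $I=\{j\}$ if $\delta_j\ne0$, and $I=\{i,j\}$ otherwise. The sum becomes $\delta_j$ or $\delta_i$ respectively. $\square$

**Lemma 12.** *If some hinge is active at $u$ and not at $t$, then $\mathrm{br}(u)\ne\mathrm{br}(t)$.*

*Proof.* Suppose the bricks are equal. Then $u$ and $t$ have the same label $p$ and children in the same directions, and their gradients agree in these directions. So $\langle k(u)-k(t),\,x(u)-x(t)\rangle=0$.

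This scalar product is the sum, over the hinges $(p,I,\theta)$, of
$$\big(\mathbf 1_{x(u)[I]>\theta}-\mathbf 1_{x(t)[I]>\theta}\big)\big(x(u)[I]-x(t)[I]\big).$$
All these terms are non-negative and one is positive, a contradiction. $\square$

### 4.3 Distinct Shapes

**Proposition 13.** *Let $U\ne U'$ be shapes of depth at most $d$, with $N$ nodes in total. Some valuation with at most $\min(d-1,\log_2N)$ hinges gives $V(U)\ne V(U')$.*

*Proof.* We argue by induction on $N$. If one shape is empty, or both are single nodes, the empty valuation works.

Otherwise, suppose first that the roots have different labels. If the empty valuation gives equal values, add one hinge by Lemma 10. It increases the value of one root and leaves the other unchanged.

Suppose now that the roots have the same label. Among the directions in which the subtrees differ, choose a direction $i$ where they have the fewest nodes in total. Take the valuation given by induction for these two subtrees. The vectors $x,x'$ at the two roots satisfy $x_i\ne x'_i$. If $V(U)\ne V(U')$ we are done.

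If not, then by strict monotonicity the subtrees also differ in another direction. So those in direction $i$ have at most $N/2$ nodes, and we may use one more hinge. By symmetry, assume the largest coordinate of $x$ and $x'$ is $x_j=M$, and apply Lemma 10.

- If $x'_j<M$, take $I=\{j\}$. The two values increase by $M-\theta$ and $\max(0,x'_j-\theta)$.
- If $x'_j=M$, then $i\neq j$. Take $I=\{i,j\}$. The two values increase by $M+x_i-\theta$ and $M+x'_i-\theta$.

In both cases the increments differ. $\square$

If, say, $V(U)>V(U')$, then by Lemma 9 the canonical expansion of $U$ has a higher score than every expansion of $U'$. Its position therefore separates any two strategies with these shapes.

### 4.4 Distinct Pointers

Strategies with the same shape have the same values. We separate them by giving a well-chosen binder a recognizable brick, and counting the nodes that it binds.

**Proposition 14.** *Let $\sigma\ne\tau$ have the same shape $U$, of depth at most $d$ and size at most $n$. For some valuation with at most $\min(d,\,2+\log_2n)$ hinges, the position of the canonical expansion of $\sigma$ is not in $\mathrm{Pos}(\tau)$.*

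*Proof.* For nodes $v,t$ of $U$, put
$$\varphi_v(t)=\mathbf 1_{v\text{ is the binder of }t\text{ in }\sigma}-\mathbf 1_{v\text{ is the binder of }t\text{ in }\tau}.$$
Call $v$ **disputed** if $\varphi_v\neq0$. Since $\sigma\ne\tau$, some node is disputed.

*Choosing a path.* Descend from the root until the first disputed node $u$. At each step, enter a smallest child subtree among those containing a disputed node. Then descend from $u$ until the first node $z$ with $\varphi_u(z)\ne0$. At each step, enter a smallest child subtree among those containing such a node. Call a step *branching* if it had at least two eligible subtrees. A branching step at least halves the size of the current subtree, so there are at most $\log_2n$ of them.

We process this path from $z$ up to the root, starting with the empty valuation. Write $U_v$ for the subtree at $v$, and $vi$ for the child of $v$ in direction $i$. For $t\in U_v$, let $\mu(v,t)$ be the number of copies of $t$ in the canonical expansion of $U_v$. All quantities below refer to the current valuation.

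*From $z$ to $u$.* For $v\in U_u$, set
$$A(v)=\sum_{t\in U_v}\mu(v,t)\,\varphi_u(t)=\varphi_u(v)+\sum_ik_i(v)\,A(vi).$$
By Lemma 11 we can make $A(v)\ne0$ successively at each node $v$ of the path from $z$ to $u$. Indeed, a hinge added at $v$ leaves the numbers $A(vi)$ unchanged. Except at $z$, a hinge is needed only at a branching step.

Just before processing $u$, add one extra hinge at $u$, using Lemma 10 with $I=\{j\}$. Once $u$ is processed, Lemma 12 shows that $b^*=\mathrm{br}(u)$ is the brick of no other node of $U_u$. Later hinges will not affect $U_u$.

*From $u$ to the root.* Set
$$D(v)=\sum_{t\in U_v}\mu(v,t)\,\varphi_v(t),\qquad B(v)=\sum_{t\in U_v,\ \mathrm{br}(t)=b^*}\mu(v,t)\,D(t).$$
Then $B(u)=D(u)=A(u)\neq0$. A strict ancestor $v$ of $u$ is not disputed, so $D(v)=0$ and $B(v)=\sum_ik_i(v)B(vi)$. Moreover $B(vi)=0$ when $U_{vi}$ contains no disputed node. So Lemma 11 makes $B$ non-zero all the way up to the root, using hinges only at branching steps.

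We have used at most $2+\log_2n$ hinges. Apart from the extra one, we used at most one per non-leaf node of the path, so there are also at most $d$.

*Separation.* Let $E$ be the canonical expansion. The number $B(\text{root})$ is the number of nodes of $E$ whose binder in $\sigma$ has brick $b^*$, minus the same number for $\tau$. By Fact 7, $E$ has different positions as an expansion of $\sigma$ and as an expansion of $\tau$.

An expansion of $\tau$ reaching the former position would have score $V(U)$. By Lemma 9 it would be $E$, a contradiction. $\square$

For example, take the Kierstead terms $\lambda f.f(\lambda x.f(\lambda y.x))$ and $\lambda f.f(\lambda x.f(\lambda y.y))$. The construction places one hinge at the root, so Opponent calls the argument of the outer $f$ twice. The resulting brick is that of the binder of two nodes in the first term, and of none in the second.

### 4.5 Positional Injectivity

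*Proof of Theorem 2.* Suppose $\tau$ has a branch with $d+1$ nodes. In its position, each Player event has at most one child. Any expansion with that position is a chain of $d+1$ nodes, so it is not an expansion of $\sigma$. This position satisfies all the bounds. We may therefore assume that $\tau$ also has depth at most $d$.

Let $s$ be a node of exactly one of the two strategies. The moves of $s$ form a finite sub-arena, in which each Player move has at most $d-1$ directions. Restrict both strategies to the nodes whose moves all lie in this sub-arena. The restrictions are finite and distinct. A position on the sub-arena belongs to a strategy iff it belongs to its restriction, so it suffices to separate the restrictions.

For (2), we may also assume that $\tau$ has at most $n$ nodes. Otherwise, a prefix-closed set of $n+1$ nodes of $\tau$ is an expansion of multiplicity at most $1$. In any expansion of multiplicity at most $1$ the map $h$ is injective, so this position is not in $\mathrm{Pos}(\sigma)$.

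Propositions 13 and 14 now give a separating position. It comes from a canonical expansion for a valuation $H$ with $|H|\le d$. Each node of this expansion has at most $(d-1)+2|H|\le3d-1$ children, and there are at most $d$ levels. This proves (1).

For (2) we have $|H|\le2+\log_2n$. The multiplicity is at most $1+|H|$, so each of the at most $n$ nodes has at most $(1+|H|)^{d-1}$ copies. $\square$

**Corollary 15.** *If $\sigma$ has no infinite branch, then no other innocent strategy has the same positions as $\sigma$.*

*Proof.* Given $\tau\neq\sigma$, restrict both to the moves of a node on which they differ. The restriction of $\sigma$ is finite by König's lemma, so Theorem 2 applies. $\square$

## 5 Lower Bounds

In this section every Player move is a child of the initial move. A position then carries exactly the same information as a multiset of bricks. In particular, moving subtrees from one edge of an expansion to another preserves the position, as long as every node keeps its outgoing edges.

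On the arena of $(o^m\to o)\to o$, a strategy with at least one node is a non-empty prefix-closed set $T$ of words over $\{1,\dots,m\}$. An expansion is a finite tree with edges labelled by letters, such that the word leading to each node lies in $T$. The *height* of a tree counts edges.

### 5.1 Strategies of Bounded Depth

Fix $m\ge2$, and let $K_h$ be the set of words of length at most $h$. Define $T_0=\{\varepsilon\}$ and, for $1\le l\le m$,
$$T_l=\{\varepsilon\}\ \cup\ \bigcup_{i<l}i\,K_{2l-1}\ \cup\ l\,T_{l-1}\ \cup\ \{i: l<i\le m\}.$$
The tree $T_l$ has height at most $2l$, and $T_{l-1}\subseteq T_l$. The word $\pi_l=l\,(l-1)\cdots1$ is maximal in $T_l$ and does not belong to $T_{l-1}$.

The idea is that direction $l$ is needed at one stage on the way to $\pi_m$, and leads to a large tree at all stages above. This forces the number of children to increase from each stage to the next.

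**Proposition 16.** *Every position separating $T_m$ from $T_m\setminus\{\pi_m\}$ has size at least $((m-1)!)^2$.*

*Proof.* In an expansion of $T_m$, call a node a *target* if its word is $\pi_m$. Call it *free* if its word is not a prefix of $\pi_m$. The words allowed below a free node form a set $K_h$, and we call $h$ its *room*.

A separating position is a position of $T_m$ all of whose expansions have a target. Choose such an expansion $E$ with as few targets as possible. Let $u_m,\dots,u_0$ be a path from the root to a target. The words allowed below $u_l$ are those of $T_l$. Let $a_l$ be the number of children of $u_l$ in directions less than $l$.

For $l\ge1$, *cutting at $l$* means detaching the subtree at $u_l$ and putting the subtree at $u_{l-1}$ in its place. As $T_{l-1}\subseteq T_l$ and $\pi_l\notin T_{l-1}$, the result is an expansion with fewer targets. We are left holding $u_l$, with its other subtrees and one vacant edge. By minimality, this piece cannot be reinserted without creating a target.

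*Claim 1: $a_l>a_{l-1}$ for $2\le l\le m$.* Suppose not, and cut at $l$. Counting $u_{l-2}$, the node $u_{l-1}$ has at least $a_l+1$ subtrees in directions less than $l$. Each has height at most $2l-3$. Exchange $a_l$ of them with the subtrees of $u_l$ in directions less than $l$. Move one more to the vacant edge, and hang $u_l$ on the edge that it leaves.

All subtrees under $u_l$ now have height at most $2l-2$. So everything that arrived under $u_{l-1}$ has height at most $2l-1$, and lies in a direction less than $l$. This is allowed by $T_l$ and creates no target, a contradiction.

It follows that $a_l\ge l-1$, so $u_l$ has at least $l$ children.

*Claim 2: for $1\le l\le m$, a free node of room $h\ge2l+1$ has at least $l$ children.* Suppose such a node $y$ has $a<l$ children. It is not below $u_l$, because its room is too large. Cut at $l$. Exchange the $a$ subtrees of $y$ with $a$ subtrees of $u_l$. Then put $u_l$ in the place of $y$, and hang $y$ on the vacant edge.

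The subtree at $y$ now has height at most $2l\le h-1$, so the subtree at $u_l$ has height at most $h$. This is allowed and creates no target, a contradiction.

The root has at least $m-1$ free children of room $2m-1$, and room decreases by one at each level. By Claim 2, the size of $E$ is at least
$$(m-1)\prod_{h=3}^{2m-1}\Big\lfloor\frac{h-1}2\Big\rfloor=((m-1)!)^2.\qquad\square$$

These strategies have depth at most $2m+1$. Take $m=\lfloor(d-1)/2\rfloor$. For large $d$, since $2e<6$,
$$S(d)\ \ge\ \Big(\frac{d-4}{2e}\Big)^{d-4}\ \ge\ (d/6)^d .$$

### 5.2 Total Finite Strategies

A total finite strategy has variables at its leaves, so subtrees can no longer change level freely. We need rearrangements that preserve the number of nodes on the last level.

Fix $m\geq 1$, and consider finite trees of height at most $2m$ with edges labelled in $\{1,\dots,2m\}$. The root is at level $1$, and the nodes at level $2m+1$ are called *ends*. A node at level $l$ is *on track* if its word is $1\,2\cdots(l-1)$. A *target* is an end that is on track.

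Two such trees are *similar* if their non-end nodes have the same multiset of bricks. They then have the same number of nodes and the same number of ends.

**Lemma 17.** *Every tree with fewer than $\sqrt{m!}$ nodes is similar to a tree with no target.*

*Proof.* Assume that every tree similar to $E$ has a target. We show that $E$ has at least $\sqrt{m!}$ nodes.

*Case 1: some tree similar to $E$ has an off-track node at a level at most $m+1$.* Among such trees, choose one with the fewest targets, and let $y$ be such a node.

Every non-end node $x$ in the subtree at $y$, of level $l$ say, has a child in direction $l$. Otherwise, exchange the subtree at $x$ with the subtree at the level-$l$ ancestor of a target. This decreases the number of targets, and the node in the place of $y$ is still off track.

Descend from $y$ to an end, always choosing a child with the fewest ends below it. The number of ends is at least the product of the numbers of children along this path. Consider the $m$ nodes of the path at levels $m+1,\dots,2m$.

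If two of them have the same number $k$ of children, we can exchange their bricks by relabelling edges. The new tree is again minimal, so the previous observation applies to it. Hence each of the two bricks contains the direction given by the level of the other. So at most $k$ of the $m$ nodes have exactly $k$ children.

The $i$-th smallest number $k$ of children therefore satisfies $i\le k(k+1)/2\le k^2$. The product is at least $\sqrt{m!}$.

*Case 2: in every tree similar to $E$, all nodes at levels at most $m+1$ are on track.* Then a node of level $l\le m$ has children only in direction $l$. Let $n_l\geq 1$ be the number of non-leaf nodes of $E$ at level $l$. Let $k_l$ be the least number of children of such a node, and let $\delta_l$ be the number of leaves at level $l+1$. We claim that, for distinct $l,l'\le m$,
$$k_l\ge k_{l'}\implies\delta_l<k_l-k_{l'}.\tag{2}$$

Suppose not. After permuting the subtrees at level $l+1$, some node $x$ of level $l$ has $k_l$ children, at least $k_l-k_{l'}$ of which are leaves. Transfer that many leaves to a node $x'$ of level $l'$ with $k_{l'}$ children. Relabel edges so that $x$ and $x'$ have exchanged their bricks. The result is similar to $E$, and the children of $x$ are off track. This is a contradiction.

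By (2) the numbers $k_1,\dots,k_m$ are distinct. If $k_l$ is the $i$-th smallest and $i\ge2$, then (2) gives $k_l-\delta_l\ge i$. Therefore
$$n_{l+1}\ge n_lk_l-\delta_l\ge i\,n_l .$$
Let $l_0$ be the level where $k_l$ is smallest. Multiply these inequalities over $l<l_0$, and separately over $l>l_0$. We get $n_{l_0}\,n_{m+1}\ge m!$, so one of the two factors is at least $\sqrt{m!}$. $\square$

**Proposition 18.** *There are distinct total finite strategies of depth $4m+1$ that no position of size less than $\sqrt{m!}$ separates.*

*Proof.* We use terms over the variables $f:o^{2m}\to o$ and $y,z:o$. Abstracting these variables gives total finite strategies. Call a position *small* if its size is less than $\sqrt{m!}$.

For terms $P,Q$ of type $o$, let $C(P,Q)$ be the complete tree with $2m$ levels of $f$, with $Q$ placed at the word $1\,2\cdots(2m)$ and $P$ at every other word of length $2m$. Then
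$$\text{every small position of }C(P,P)\text{ is a position of }C(P,Q).\tag{3}$$
To see this, truncate an expansion at level $2m+1$ and apply Lemma 17. Then attach the removed expansions of $P$ to the ends of the new tree.

Now put
$$P_0=C(z,z),\qquad P_1=C(z,y),\qquad\sigma=C(P_1,P_1),\qquad\tau=C(P_1,P_0).$$
By (3), every small position of $\sigma$ is a position of $\tau$. Conversely, take an expansion of $\tau$ with a small position. By (3), each expansion of $P_0$ attached at a target can be replaced by an expansion of $P_1$ with the same bricks. This yields an expansion of $\sigma$ with the same position. $\square$

Taking $m=\lfloor(d-1)/4\rfloor$ gives $S_{\rm tot}(d)\ge d^{(1/8-o(1))d}$. With Theorem 2 and Section 5.1, this completes the proof of Theorem 3.

### 5.3 Strategies of Bounded Size

The strategies above are themselves very large. For Theorem 4 we use trees with only three branches, over two directions $a,b$.

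As in Adjan's identity, the branches are made of the **blocks** $X=ab$ and $Y=ba$, and the two trees differ in a single block. For $\xi\in\{X,Y\}$, define
$$G_\xi=YYXX\,\xi\,XYXY,\qquad t_\xi=G_XG_Y\,G_\xi\,G_YG_X,$$
$$R=(t_Xt_Y)^L,\qquad z_\xi=R\,t_X\,R\,t_Y\,R\,t_\xi .$$
Let $W_\xi$ be the prefix closure of the three words
$$G_XG_X\,z_X,\qquad G_XG_Y\,z_Y,\qquad G_YG_X\,z_\xi .$$
The strategies $W_X$ and $W_Y$ are distinct and have size $O(L)$. Theorem 4 follows from the next proposition, which is proved in Appendix B.

**Proposition 19.** *$W_X$ and $W_Y$ have the same positions of size less than $2^L$.*

## 6 Conclusion

A strategy of depth $d$ is determined, among all innocent strategies, by its positions of size at most $(3d)^d$. Only the constant $3$ can be improved, and not below $1/6$. For total finite strategies, the tower of exponentials in [3] is replaced by the optimal order $d^{\Theta(d)}$.

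Some gaps remain. For total finite strategies, we place the constant in the exponent only between $1/8$ and $1$. The arenas in Theorem 3 grow with $d$; on a fixed arena our lower bound is $2^{\Omega(d)}$, from Theorem 4. In terms of size, the exponents of our bounds differ by a factor $\log\log n$, and the lower bound uses partial strategies. We do not know whether positions of polynomial size suffice to separate simply-typed normal forms.

## References

1. S. I. Adjan. Defining relations and algorithmic problems for groups and semigroups. *Proc. Steklov Inst. Math.* 85, 1966.
2. D. Barbarossa and P. Pistone. Tropical mathematics and the lambda calculus I: metric and differential analysis of effectful programs. arXiv:2311.15704.
3. L. Blondeau-Patissier and P. Clairambault. Positional injectivity for innocent strategies. *FSCD 2021*, LIPIcs 195, article 17. arXiv:2105.02485.
4. P. Boudes. Thick subtrees, games and experiments. *TLCA 2009*.
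5. D. de Carvalho. The relational model is injective for multiplicative exponential linear logic. *CSL 2016*. arXiv:1502.02404.
6. L. Daviaud, M. Johnson and M. Kambites. Identities in upper triangular tropical matrix semigroups and the bicyclic monoid. arXiv:1612.04219.
7. J. M. E. Hyland and C.-H. L. Ong. On full abstraction for PCF: I, II, and III. *Information and Computation* 163, 2000.
8. J. Laird, G. Manzonetto, G. McCusker and M. Pagani. Weighted relational models of typed lambda-calculi. *LICS 2013*.
9. P.-A. Melliès. Asynchronous games 2: the true concurrency of innocence. *Theoretical Computer Science* 358, 2006.
10. T. Tsukada and C.-H. L. Ong. Plays as resource terms via non-idempotent intersection types. *LICS 2016*.

## A Expansions and Plays: Proof from Section 3

*Proof of Lemma 6.* Let $s_1\cdots s_{2k}\in\sigma$ have exactly one initial move. Form a tree on $\{1,\dots,k\}$ in which $j$ is the parent of $i$ when $s_{2i-1}$ points to $s_{2j}$. Put $h(i)=\ulcorner s_1\cdots s_{2i}\urcorner$.

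If $j$ is the parent of $i$, then $h(i)=h(j)\,s_{2i-1}s_{2i}$ by the definition of P-views. So this tree is an expansion. Each $s_{2i}$ points inside $h(i)$ and keeps its pointer there, so the expansion has the position of the play.

Conversely, enumerate the nodes of an expansion with parents before children. For each node $e$ in turn, play the moves labelling $e^-$ and $e^+$, with the pointers prescribed by the position. By induction, the P-view after $e^-$ is $h(e)$ without its last move. By innocence, the play remains in $\sigma$ after $e^+$, and its P-view is then $h(e)$. The final play has the position of the expansion. $\square$

## B Strategies of Bounded Size: Proof from Section 5.3

*Proof of Proposition 19.* Call $G_X$ and $G_Y$ **groups**. A group has $18$ letters, and its fifth block is its **centre**. The three words defining $W_\xi$ are concatenations of groups. They have the same length, and have diverged by the end of their second group.

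Each of the three words ends with a factor $t_\zeta$ of $90$ letters. A node of an expansion is **late** if its word is at most $90$ letters short of the full length. Let $E$ be an expansion of $W_\xi$ with fewer than $2^L$ nodes. We rearrange it into an expansion of the other strategy.

*Step 1: we may assume that no late node has two or more children.* Suppose $x$ is such a node, lying on a word that ends with $R\,t_\zeta$. This factor also has an earlier occurrence in the same word, disjoint from the last one. Consider the nodes of $E$ on this word that lie in the part $R$ of the earlier occurrence, both endpoints included.

Suppose one of them is a leaf. Exchange it with the subtree rooted at the node of the branch to $x$ that has the same offset in the last occurrence. This subtree fits in the earlier occurrence, and its nodes are no longer late.

Suppose none is a leaf. The word $R$ contains $L$ copies of $t_\zeta$. In each copy, consider the offset that $x$ has in the final $t_\zeta$. If every node at these $L$ offsets had at least two children, $E$ would have at least $2^L$ nodes. So some node $y$ at one of these offsets has exactly one child. Transfer all but one of the subtrees of $x$ to $y$. They fit in that copy of $t_\zeta$, and $x$ and $y$ have exchanged their bricks.

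Both operations preserve the position and decrease the number of late nodes with two or more children. So the late nodes eventually form disjoint chains.

*Step 2: the differing block.* Call a leaf **critical** if it lies on the third word, between the two letters of the block where $W_X$ and $W_Y$ differ.

If there is no critical leaf, every chain that enters this block crosses it. Exchanging the two letters of the block on each such chain gives an expansion of the other strategy, with the same bricks.

If a critical leaf is the only leaf, then $E$ is a chain. Take the prefix of the same length of the first word if $\xi=X$, or of the second if $\xi=Y$. It has the same numbers of $a$'s and $b$'s, hence the same position, and it belongs to both strategies.

*Step 3: removing critical leaves.* In the remaining case, let $x$ be a critical leaf and $y$ another leaf. Fix one of the three words passing through $y$. We move one of these leaves forward and the other backward by the same number of letters, lengthening and shortening their branches. The removed edges will always belong to late chains.

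Define the *excess* of a word as its number of $a$'s minus its number of $b$'s. For prefixes of our words, it is $0$ between blocks, $1$ in the middle of $X$, and $-1$ in the middle of $Y$. If both leaves keep their excess, the added and removed segments each contain equally many $a$'s and $b$'s. The multiset of bricks is then unchanged.

Suppose $y$ is in the middle of a centre $\zeta$. For $k=1,2,3,4$, the blocks $k$ places before and after a centre are respectively
$$(X,X),\quad(X,Y),\quad(Y,X),\quad(Y,Y).$$
Choose $k$ giving $(\xi,\zeta)$. Move $x$ back by $k$ blocks and $y$ forward by $k$ blocks.

Suppose $y$ is not in the middle of a centre. Use a shift of one group if $\xi=Y$, and of two groups if $\xi=X$. In either direction, this takes $x$ to the middle of another centre $\xi$ of the final $t_\xi$. It also preserves the excess of $y$, since groups agree outside their centres. Move $y$ forward if at least $36$ letters remain after it. Otherwise move it backward, which only affects the last $72$ letters.

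In each case, neither leaf is critical afterwards. The number of leaves is unchanged, and the conclusion of Step 1 still holds. Repeating this removes all critical leaves, and Step 2 applies. $\square$
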